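\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\OPT}{OPT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Deterministic approximation of max-cut needs\\ quadratically many cut queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

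\begin{abstract}
We study how many cut queries are needed to approximate the maximum cut of an undirected graph on $n$ vertices. For each ratio $c\in(1/2,1)$, Plevrakis, Ragavan and Weinberg showed that $\tilde O(n)$ randomized queries suffice, and placed the deterministic complexity between $\Omega(n)$ and $O(n^2)$.

Our first main result is that the deterministic complexity is $\Theta(n^2)$ for every such $c$. The proof shows that the functions $u_iu_j$ on the Boolean cube cannot be approximated in $L^1$ from a space of dimension $o(n^2)$, which answers a question of Malykhin for the Rademacher chaos of order two. Our second main result is that $\Omega(n^2/\log^4 n)$ queries are necessary even for unweighted graphs. The same bounds apply to the deterministic construction of cut sparsifiers.

We also show that randomized algorithms need $\Omega(n^2)$ queries for exact max-cut, and that deterministic algorithms need $\Omega(\sqrt n)$ queries at the threshold $c=1/2$.
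\end{abstract}

\section{Introduction}

In the \emph{cut query model} \cite{GK00,RSW18}, an algorithm knows the vertex set $[n]$ of a graph but not its edges. It may name a set $S\subseteq[n]$, and is told the total weight of the edges leaving $S$. Only the queries are counted. Since $O(n^2)$ queries determine the graph, the first thing to ask about any problem is whether it can be solved with far fewer. For min-cut it can: $\tilde O(n)$ queries suffice with randomness \cite{RSW18,MN20}, and $\tilde O(n^{3/2})$ suffice without \cite{KM26,Lee26}.

Plevrakis, Ragavan and Weinberg \cite{PRW22} took up this question for max-cut. A ratio below $1/2$ turns out to cost only $\Theta(\log n)$ deterministic queries. For a ratio in $(1/2,1)$, they gave a randomized algorithm with $\tilde O(n)$ queries and a deterministic lower bound of $\Omega(n)$. They left open whether that algorithm can be derandomized, and indeed whether any deterministic algorithm in this range does better than learning the graph. To our knowledge these bounds have not been improved since. We show that the answer is no.

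\subsection{Our Results}

Both of our main theorems are lower bounds for deterministic algorithms, and both hold for every ratio above $1/2$.

\begin{theorem}\label{thm:intro-weighted}
(Precise version in Theorem \ref{thm:weighted}.) For every fixed $c\in(1/2,1)$, the deterministic query complexity of $c$-approximate max-cut on weighted graphs is $\Theta(n^2)$.
\end{theorem}

\begin{theorem}\label{thm:intro-unweighted}
(Precise version in Theorem \ref{thm:unweighted}.) For every fixed $c\in(1/2,1]$, a deterministic $c$-approximation requires $\Omega(n^2/\log^4n)$ queries even on unweighted graphs.
\end{theorem}

The next two theorems treat the endpoints of this range. Figure \ref{fig:table} collects the resulting bounds for weighted graphs.

\begin{theorem}\label{thm:intro-exact}
(Precise version in Theorem \ref{thm:exact}.) The randomized query complexity of exact max-cut on weighted graphs is $\Theta(n^2)$, for every fixed positive success probability.
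\end{theorem}

\begin{theorem}\label{thm:intro-half}
(Precise version in Theorem \ref{thm:half}.) A deterministic $(1/2)$-approximation on weighted graphs requires $\Omega(\sqrt n)$ queries.
\end{theorem}

\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$c$ & Algorithms & Bounds in \cite{PRW22} & With this paper\\
\hline\hline
$1$ & randomized & $\Omega(n/\log n)$, $O(n^2)$ & $\Theta(n^2)$\\ \hline
$1$ & deterministic & $\Theta(n^2)$ & unchanged\\ \hline
$(1/2,1)$ & randomized & $\tilde\Theta(n)$ & unchanged\\ \hline
$(1/2,1)$ & deterministic & $\Omega(n)$, $O(n^2)$ & $\Theta(n^2)$\\ \hline
$1/2$ & deterministic & $\Omega(\log n)$, $O(n)$ & $\Omega(\sqrt n)$, $O(n)$\\ \hline
$(0,1/2)$ & deterministic & $\Theta(\log n)$ & unchanged\\ \hline
\end{tabular}
\caption{Cut queries needed to find a $c$-approximate max-cut in a weighted graph. For the first row, a bound of $\Omega(n^2/\log n)$ also follows from \cite{BCD19}; see Section \ref{sec:related}.}
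\label{fig:table}
\end{figure}

Theorem \ref{thm:intro-weighted} shows that randomness saves a factor of $\tilde\Theta(n)$ throughout the range $(1/2,1)$. It also shows that the deterministic complexity jumps from at most $O(n)$ at $c=1/2$ to the largest possible order just above it. As a cut sparsifier reveals an approximate max-cut, Theorems \ref{thm:intro-weighted} and \ref{thm:intro-unweighted} rule out deterministic sparsification with $n^{2-\Omega(1)}$ queries (Corollaries \ref{cor:sparsifier} and \ref{cor:sparsifier-unweighted}).

All four lower bounds hold against adaptive algorithms that only have to estimate the value of the max-cut. Theorem \ref{thm:intro-weighted} holds even if a query may be any linear function of the edge weights.

Some gaps remain. An unweighted graph can be learned with $O(n^2/\log n)$ queries \cite{GK00}, so Theorem \ref{thm:intro-unweighted} is tight only up to a factor of $\log^3 n$. We do not determine the complexity at $c=1/2$. The constant in Theorem \ref{thm:intro-weighted} is of order $(2c-1)^3$, and we do not claim that this dependence on $c$ is optimal.

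\subsection{Technical Highlights}

For Theorem \ref{thm:intro-weighted} we keep the adversary of \cite{PRW22}, which answers as if the graph were $K_n$, and their use of LP duality. The adversary needs a bounded perturbation of the weights that no query detects and that moves most of the weight onto one cut. The perturbations in \cite{PRW22} have rank one. They reduce the problem to $\RR^n$, and this limits the bound to $O(n)$. We allow all perturbations. We must then show that every subspace of $\RR^{\binom n2}$ of dimension $o(n^2)$ is far in $\ell_1$ from the vector $(u_iu_j)_{i<j}$, for some $u\in\{-1,1\}^n$. The volume argument of \cite{PRW22} is of no use here, because there are only $2^n$ such vectors.

We regard each coordinate as a function of $u$, and attach to each function a vector of mixed second derivatives, taken after smoothing and at a random point. The functions $u_iu_j$ give multiples of distinct basis vectors. An error of bounded $L^1$ norm usually changes the attached vector by a bounded amount in $\ell_2$, \emph{with a bound that does not depend on $n$}. This forces the approximating functions to span a space of dimension $\Omega(n^2)$. The dimension-free bound comes from the obstacle method of Ouyang, Spector and Stockdale \cite{OSS26}.

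For Theorem \ref{thm:intro-unweighted}, the perturbed graph must be rounded to a $0/1$ vector without changing any answer. We do this with a small set of edges that can absorb rounding errors exactly. The set is built greedily from two potential functions, and the reverse Minkowski theorem \cite{RS17} shows that the errors are small enough to be absorbed.

\subsection{Related Work}\label{sec:related}

\textbf{Lower bounds for cut queries.} Perturbing a fixed graph in a direction that the queries miss is the idea behind the cut dimension of \cite{GPRW20} and its $\ell_1$ variant in \cite{LLSZ21}. It was first applied to approximation in \cite{PRW22}. For exact weighted max-cut, Bachrach et al.\ \cite{BCD19} give a reduction from set disjointness on $\Theta(n^2)$ bits. Two players can simulate a cut query on their graphs with $O(\log n)$ bits, so this implies a bounded-error lower bound of $\Omega(n^2/\log n)$. Our gadget for Theorem \ref{thm:intro-exact} selects a row and a column, as theirs does, but a geometric argument replaces communication and removes the logarithm.

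\medskip\noindent\textbf{Deterministic min-cut and sparsification.} Subquadratic deterministic algorithms for min-cut are known for unweighted graphs \cite{ASW25,KM26} and for weighted graphs \cite{Lee26}. Lee \cite{Lee26} also shows that every min-cut value has a certificate of $O(n\log^2n)$ queries. In contrast, Theorem \ref{thm:weighted} shows that even an approximate max-cut value of $K_n$ needs a certificate of quadratic size. Deterministic sparsification with few queries is raised as a goal in \cite{PRW22,JNS25}, and \cite{Lee26} uses a weaker object in its place. Our results show that this goal cannot be reached.

\medskip\noindent\textbf{Widths and rigidity.} A system of $N$ functions is called rigid if it cannot be approximated well from a space of dimension $o(N)$. Malykhin proved that independent systems are rigid in $L^1$ \cite{Mal22} and that the Walsh system is not \cite{Mal20}. In \cite{Mal26} he asks whether the Rademacher chaos is rigid in $L^1$. Theorem \ref{thm:rigidity} gives a positive answer for the chaos of order two.

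\medskip\noindent\textbf{Dimension-free weak-type estimates.} The decomposition by an obstacle problem, also called partial balayage, was used in \cite{OSS26} to prove a dimension-free weak-type $(1,1)$ bound for the vector Riesz transform; see also \cite{SS26}. Lemma \ref{lem:obstacle} is a second-order version of their argument on the torus. The idea is theirs, and we include a proof of the form that we need.

\section{Preliminaries}

Let $E=\binom{[n]}2$ and $N=|E|$, with $n\ge2$. A weighted graph is a vector $w\in\RR_{\ge0}^E$, and it is \emph{unweighted} if $w\in\{0,1\}^E$. The all-ones vector $\one$ is the graph $K_n$, and $\delta_e$ is the unit vector of the pair $e$. Vectors indexed by a subset of $E$ are extended by zeros.

We encode a cut by $u\in\{-1,1\}^n$. Put $\chi_{ij}(u)=u_iu_j$ and $\chi(u)=(\chi_e(u))_{e\in E}$. Then $v_u=(\one-\chi(u))/2$ is the indicator vector of the pairs crossing the cut. A query $u$ returns $\langle w,v_u\rangle$, and $\OPT(w)=\max_u\langle w,v_u\rangle$. An algorithm \emph{estimates the max-cut value within a factor $c$} if it outputs a number in $[c\OPT(w),\OPT(w)]$. An algorithm that finds a $c$-approximate cut can do this with one more query, so we prove all lower bounds for value estimation.

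Norms $\|\cdot\|_p$ of vectors are unnormalized. Norms $\|\cdot\|_{L^p}$ of functions refer to the uniform probability measure. For a subspace $V\subseteq\RR^E$ and $x\in\RR^E$, LP duality gives
\begin{equation}\label{eq:duality}
\min_{r\in V}\|x-r\|_1=\max\{\langle z,x\rangle: z\perp V,\ \|z\|_\infty\le1\}.
\end{equation}

\section{Lower Bound for Deterministic $(1/2+\epsilon)$-approximation}\label{sec:weighted}

This section proves Theorem \ref{thm:intro-weighted} in the following form.

\begin{theorem}\label{thm:weighted}
Let $c\in(1/2,1]$. A deterministic algorithm that estimates the max-cut value within a factor $c$ on all graphs with weights in $[0,2]$ makes at least
\[
\frac{1}{1200}\Big(2c-1-\frac1{n-1}\Big)^3\binom n2-1
\]
queries on $K_n$. This remains true if a query may be any linear function of the weights.
\end{theorem}

The same proof applies to any approximation of the whole cut function.

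\begin{corollary}\label{cor:sparsifier}
Let $\kappa\ge1$. Suppose that on every weighted graph $w$, a deterministic algorithm outputs a function $\tilde F$ with $\langle w,v_u\rangle\le\tilde F(u)\le\kappa\langle w,v_u\rangle$ for all $u$. Then it needs at least $\binom n2/(1200\kappa^3)-1$ queries.
\end{corollary}

Both statements rest on the following fact about the Boolean cube.

\begin{theorem}\label{thm:rigidity}
Let $X$ be a linear space of real functions on $\{-1,1\}^n$, and let
$\epsilon_e=1-\min_{f\in X}\|\chi_e-f\|_{L^1}\in[0,1]$ for $e\in E$. Then
\[
\sum_{e\in E}\epsilon_e^3\le1200\dim X.
\]
\end{theorem}

The argument has four steps.
\begin{enumerate}
\item Deduce Theorem \ref{thm:weighted} and Corollary \ref{cor:sparsifier} from Theorem \ref{thm:rigidity}.
\item Prove a dimension-free bound for second derivatives on the torus.
\item Use it to turn functions on the cube into random vectors in $\RR^E$.
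\item Bound the dimension spanned by these vectors from below, which proves Theorem \ref{thm:rigidity}.
\end{enumerate}

\subsection{Step 1: From Rigidity to Perturbations}

\begin{lemma}\label{lem:perturb}
Let $V\subseteq\RR^E$ be a subspace containing $\one$, and let $\beta=(1200\dim V/N)^{1/3}$. There are vectors $z_u\perp V$ with $\|z_u\|_\infty\le1$, one for each cut $u$, such that for uniformly random $u$,
\[
\EE\langle z_u,v_u\rangle\ge(1-\beta)N/2.
\]
In particular, some $u$ satisfies $\langle\one+z_u,v_u\rangle\ge(1-\beta/2)N$.
\end{lemma}

\begin{proof}
For each $u$ let $r(u)\in V$ be a nearest point to $\chi(u)$ in $\ell_1$. Expanding $r(u)$ in a basis of $V$ shows that the functions $u\mapsto r_e(u)$ span a space $X$ of dimension at most $\dim V$. By Theorem \ref{thm:rigidity} and H\"older's inequality, $\sum_e\epsilon_e\le\beta N$. Hence
\[
\EE\|\chi(u)-r(u)\|_1=\sum_e\|\chi_e-r_e\|_{L^1}\ge(1-\beta)N.
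\]
By \eqref{eq:duality} there is $z_u\perp V$ with $\|z_u\|_\infty\le1$ and $-\langle z_u,\chi(u)\rangle=\|\chi(u)-r(u)\|_1$. Since $z_u\perp\one$, we have $\langle z_u,v_u\rangle=-\frac12\langle z_u,\chi(u)\rangle$. This gives the first claim. The second follows from $\EE\langle\one,v_u\rangle=N/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted} and Corollary \ref{cor:sparsifier}]
Suppose the algorithm makes $q$ queries on $K_n$. Apply Lemma \ref{lem:perturb} to the span $V$ of $\one$ and the query vectors, so that $\beta^3\le1200(q+1)/N$. Each graph $\one\pm z_u$ has weights in $[0,2]$ and answers these queries as $K_n$ does. The algorithm therefore has the same output on it as on $K_n$.

In Theorem \ref{thm:weighted}, this output is at most $\OPT(\one)\le n^2/4=\frac{n}{n-1}\cdot\frac N2$. It is also at least $c\OPT(\one+z_u)$ for every $u$, and so at least $c(1-\beta/2)N$. Thus $\beta\ge c\beta\ge2c-1-\frac1{n-1}$, as required.

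In Corollary \ref{cor:sparsifier}, we have $\langle\one,v_u\rangle\le\tilde F(u)\le\kappa\langle\one-z_u,v_u\rangle$ for every $u$. Averaging over $u$ gives $N/2\le\kappa\beta N/2$, so $\beta\ge1/\kappa$.
\end{proof}

\subsection{Step 2: Second Derivatives on the Torus}

Let $\TT^n=(\RR/2\pi\ZZ)^n$, with its uniform probability measure. Let $\cG=(1-\Delta)^{-1}$ be the operator that multiplies the Fourier coefficient at $\xi\in\ZZ^n$ by $1/(1+\|\xi\|_2^2)$. It is positive and self-adjoint on $L^2$, and maps $L^2$ into the Sobolev space $H^2$. Since $\sum_{i<j}\xi_i^2\xi_j^2\le\frac12\|\xi\|_2^4$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\EE\sum_{i<j}(\partial_i\partial_j\cG\mu)^2\le\tfrac12\|\mu\|_{L^2}^2\qquad(\mu\in L^2).
\end{equation}
We use two standard facts about a function $\varphi\in H^1$ \cite[Lemmas 7.5 and 7.7]{GT01}. First, the chain rule holds for $b(\varphi)$ when $b$ is $C^1$ with bounded derivative. Second, $\nabla\varphi=0$ almost everywhere on $\{\varphi=0\}$.

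The next lemma replaces the $L^2$ norm in \eqref{eq:parseval} by the $L^1$ norm, at the price of a small exceptional set.

\begin{lemma}\label{lem:obstacle}
Let $g\in L^2(\TT^n)$ be real with $\|g\|_{L^1}\le1$, and let $\lambda>0$. There is a measurable set $\Omega\subseteq\TT^n$ with
\[
\Pr[\Omega^c]\le\frac1\lambda\qquad\text{and}\qquad\EE\Big[\ind_\Omega\sum_{i<j}(\partial_i\partial_j\cG g)^2\Big]\le\frac\lambda2.
\]
\end{lemma}

\begin{proof}
The real functions $\mu$ with $|\mu|\le\lambda$ form a closed, bounded, convex subset of $L^2$. The continuous convex functional $\EE[(g-\mu)\,\cG(g-\mu)]$ therefore attains its minimum on this set. Fix a minimizer $\mu$, and put
\[
\varphi=\cG(g-\mu)\in H^2,\qquad\Omega=\{\varphi=0\}.
\]
First-order optimality says that $\EE[\varphi(\mu'-\mu)]\le0$ whenever $|\mu'|\le\lambda$. Taking $\mu'=\lambda\sign\varphi$ shows that $\mu=\lambda\sign\varphi$ almost everywhere on $\Omega^c$.

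Apply the second fact above to $\varphi$ and then to each $\partial_i\varphi$. It shows that all second derivatives of $\varphi$ vanish almost everywhere on $\Omega$. As $g-\mu=\varphi-\Delta\varphi$, we get
\begin{equation}\label{eq:local}
\mu=g\quad\text{and}\quad\partial_i\partial_j\cG g=\partial_i\partial_j\cG\mu\qquad\text{almost everywhere on }\Omega.
\end{equation}

For $\eta>0$ let $b_\eta(x)=x/\sqrt{x^2+\eta^2}$. Integration by parts gives
\[
\EE[(g-\mu)\,b_\eta(\varphi)]=\EE\big[\varphi\, b_\eta(\varphi)+b_\eta'(\varphi)\|\nabla\varphi\|_2^2\big]\ge0.
\]
Letting $\eta\to0$, dominated convergence yields $\lambda\Pr[\Omega^c]\le\EE[|g|\ind_{\Omega^c}]\le1$, which is the first claim. Together with \eqref{eq:local}, it also gives
\[
\|\mu\|_{L^1}=\lambda\Pr[\Omega^c]+\EE[|g|\ind_\Omega]\le\|g\|_{L^1}\le1.
\]
So $\|\mu\|_{L^2}^2\le\lambda$, and the second claim follows from \eqref{eq:parseval} and \eqref{eq:local}.
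\end{proof}

\subsection{Step 3: From the Cube to the Torus}

Write a function on the cube as $f(u)=\sum_{S\subseteq[n]}\hat f(S)\prod_{k\in S}u_k$. For $e=\{i,j\}$ and $\theta\in\TT^n$, define
\[
D_ef(\theta)=\sum_{S\supseteq e}\frac{3\hat f(S)}{|S|+1}\prod_{k\in S\setminus e}\cos\theta_k,\qquad s_e(\theta)=\sin\theta_i\sin\theta_j.
\]
Let $\cH f(\theta)\in\RR^E$ be the vector with entries $s_e(\theta)D_ef(\theta)$. For fixed $\theta$, it is linear in $f$. From now on $\theta$ is uniformly random.

\begin{lemma}\label{lem:transfer}
The following hold for every $e\in E$ and every real function $f$ on the cube.
\begin{enumerate}
\item $\cH\chi_e=s_e\delta_e$.
\item $D_ef$ is independent of $s_e$, and $\EE|D_ef|\le\|f\|_{L^1}$.
\item If $\|f\|_{L^1}\le1$ and $\lambda>0$, there is a set $\Omega$ with $\Pr[\Omega^c]\le1/\lambda$ and $\EE[\ind_\Omega\|\cH f\|_2^2]\le9\lambda/2$.
\end{enumerate}
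\end{lemma}

\begin{proof}
Part 1 is immediate from the definition. The independence in part 2 holds because $D_ef$ does not involve $\theta_k$ for $k\in e$.

Next, draw $\tau\in[0,1]$ with density $3\tau^2$, independently of $\theta$. Given $\theta$ and $\tau$, draw independent signs $u_k$, with mean $0$ for $k\in e$ and mean $\tau\cos\theta_k$ for $k\notin e$. For $S\supseteq e$ we have $\EE\tau^{|S|-2}=3/(|S|+1)$, so
\[
D_ef(\theta)=\EE[\chi_e(u)f(u)\mid\theta].
\]
Unconditionally $u$ is uniform on the cube. This proves part 2.

For part 3, let $g(\theta)=\sum_S\hat f(S)\prod_{k\in S}\cos\theta_k$. This is the expectation of $f(u)$ when the $u_k$ are independent with means $\cos\theta_k$, so in the same way $\|g\|_{L^1}\le\|f\|_{L^1}$. The operator $\cG$ multiplies $\prod_{k\in S}\cos\theta_k$ by $1/(|S|+1)$. Hence $s_{ij}D_{ij}f=3\,\partial_i\partial_j\cG g$ for $i\ne j$, and Lemma \ref{lem:obstacle} applies.
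\end{proof}

\subsection{Step 4: Bounding the Dimension}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Let $P(\theta)$ be the orthogonal projection of $\RR^E$ onto the subspace $\{\cH f(\theta):f\in X\}$. Its trace is at most $\dim X$. It therefore suffices to prove that $\EE P_{ee}\ge\epsilon_e^3/1200$ for each $e$.

Fix $e$ with $\epsilon=\epsilon_e>0$. Choose $f\in X$ such that $r=\chi_e-f$ has $\|r\|_{L^1}=1-\epsilon$, and put
\[
m=\cH f=s_e\delta_e-\cH r.
\]
Since $Pm=m$, the coordinate $m_e=\langle P\delta_e,m\rangle$ satisfies
\begin{equation}\label{eq:leverage}
|m_e|\le\sqrt{P_{ee}}\,\|m\|_2.
\end{equation}

We first bound $m_e=s_e(1-D_er)$ from below. The variable $Y=|s_e|\max(0,1-|D_er|)$ lies in $[0,1]$ and is at most $|m_e|$. By part 2 of Lemma \ref{lem:transfer},
\[
\EE Y\ge\EE|s_e|\cdot(1-\|r\|_{L^1})=\frac{4\epsilon}{\pi^2}\ge\frac{2\epsilon}5.
\]
Now apply part 3 to $r$ with $\lambda=5/\epsilon$. The resulting set $\Omega$ has $\Pr[\Omega^c]\le\epsilon/5$, so
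\[
\EE[\ind_\Omega|m_e|]\ge\EE Y-\Pr[\Omega^c]\ge\frac\epsilon5,\qquad
\EE[\ind_\Omega\|m\|_2^2]\le2+2\,\EE[\ind_\Omega\|\cH r\|_2^2]\le\frac{47}\epsilon.
\]
By \eqref{eq:leverage} and Cauchy--Schwarz, $(\epsilon/5)^2\le\EE P_{ee}\cdot47/\epsilon$. Thus $\EE P_{ee}\ge\epsilon^3/1175$.
\end{proof}

\section{Lower Bound for Unweighted Graphs}\label{sec:unweighted}

The graphs $\one+z_u$ above have real weights. This section shows that the restriction to $0/1$ weights costs at most a polylogarithmic factor.

\begin{theorem}\label{thm:unweighted}
Fix $c\in(1/2,1]$. A deterministic algorithm that estimates the max-cut value within a factor $c$ on all unweighted graphs requires $\Omega(n^2/\log^4n)$ cut queries.
\end{theorem}

A graph whose cuts are within a factor $1\pm\epsilon$ of those of the input yields an estimate within a factor $(1-\epsilon)/(1+\epsilon)$. So we obtain:

\begin{corollary}\label{cor:sparsifier-unweighted}
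For fixed $\epsilon<1/3$, deterministically constructing a $(1\pm\epsilon)$ cut sparsifier of an unweighted graph requires $\Omega(n^2/\log^4n)$ cut queries.
\end{corollary}

Suppose that Theorem \ref{thm:unweighted} fails. Then along some sequence of $n$ there is an algorithm that makes exactly $q\ge1$ queries, with $q=o(N/\log^4N)$. All asymptotic notation below refers to this sequence. Put
\[
t=q\log_2(N+1)=o(N/\log^3N).
\]
Each answer lies in $\{0,\dots,N\}$, so some sequence of answers $b\in\ZZ^q$ is shared by at least $2^{N-t}$ graphs. Let $A\in\{0,1\}^{q\times E}$ have the corresponding query vectors as its rows, and let $a_e$ be its columns. The algorithm has the same output on all graphs in
\[
\cS=\{x\in\{0,1\}^E:Ax=b\},\qquad|\cS|\ge2^{N-t}.
\]
By Hoeffding's inequality and a union bound over cuts, the fraction of all graphs with $\OPT>n^2/8+N/\ln N$ is at most $2^n\exp(-2N/\ln^2N)$. This is less than $2^{-t}$ for large $n$. So $\cS$ contains a graph with $\OPT\le(1/4+o(1))N$.

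We reach a contradiction with $c>1/2$ by finding a graph in $\cS$ with $\OPT\ge(1/2-o(1))N$. The steps are as follows.
\begin{enumerate}
\item Give a condition under which a change on most pairs can be simulated by an integer vector on a small set $I$.
\item Find such a set $I$, together with a small set $B$ whose $0/1$ entries can cancel any integer vector on $I$ with small entries.
\item Apply Lemma \ref{lem:perturb} on the remaining pairs, round, and cancel the error.
\end{enumerate}

\subsection{Setup and Tools}

A \emph{sublattice} is any subgroup of a lattice, and $\det\{0\}=1$. We use two known theorems.

\begin{theorem}[Regev and Stephens-Davidowitz \cite{RS17}]\label{thm:RM}
Let $L$ be a lattice of rank $r\ge1$ all of whose sublattices have determinant at least $1$. Then $\sum_{y\in L}e^{-\pi\sigma^2\|y\|_2^2}\le3/2$ for every $\sigma\ge10(\ln r+2)$.
\end{theorem}

\begin{theorem}[Banaszczyk \cite{Ban98}, with the rounding argument of \cite{LSV86}]\label{thm:ban}
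There is an absolute constant $C$ with the following property. Let $\Gamma$ be a real matrix with at most $N$ rows and at most $N$ columns, where $N\ge2$ and each column has Euclidean norm at most $1$. For every vector $x$ with entries in $[0,1]$ there is a $0/1$ vector $x'$ with $\|\Gamma(x-x')\|_\infty\le C\sqrt{\ln N}$.
\end{theorem}

Fix an integer $K=\Theta(\log^{3/2}N)$ such that
\[
K/2\ge\max\big\{40(\ln N+2)\sqrt{\ln N},\ C\sqrt{\ln N}+1\big\}.
\]

\subsection{Step 1: A Potential for the Kernel Lattice}

For $I\subseteq E$, let $\Lambda_I=\{y\in\ZZ^I:Ay=0\}$ and
\[
h(I)=\min_{M\subseteq\Lambda_I}\big(\log_2\det M+|I|-\rank M\big),
\]
where $M$ ranges over sublattices. The minimum exists because $(\det M)^2$ is a positive integer. We write $I+e$ for $I\cup\{e\}$.

\begin{lemma}\label{lem:lattice}
We have $0\le h(I)\le t$ for all $I$. Moreover, for each $I$ there is a sublattice $L\subseteq\Lambda_I$ with the following properties.
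\begin{enumerate}
\item Every point of $\spann L$ is within $\ell_\infty$ distance $K/2$ of a point of $L$.
\item If $e\notin I$ and $h(I+e)<h(I)+1/2$, then there is $y^e\in\ZZ^I$ with $Ay^e=a_e$ whose Euclidean distance from $\spann L$ is at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:lattice}.
\end{proof}

\subsection{Step 2: Building an Absorber}

Let $I,B\subseteq E$ be disjoint, and let $R=E\setminus(I\cup B)$. Define $W(I,B)$ to be the set of $r\in\ZZ^q$ such that
\[
\text{for every }y\in\ZZ^I\text{ with }\|y\|_\infty\le K\text{ there is }x\in\{0,1\}^B\text{ with }r+Ay+Ax=b.
\]
Our second potential is
\[
\Psi(I,B)=\sum_{r\in W(I,B)}\Big(\Pr_{x\in\{0,1\}^R}[Ax=r]\Big)^2\le1,
\]
where $x$ is uniform. Since $W(\emptyset,\emptyset)=\{b\}$, we have $\Psi(\emptyset,\emptyset)\ge2^{-2t}$.

Moving a pair to $B$ replaces $W$ by a set containing a union of two translates, and moving it to $I$ replaces $W$ by an intersection of translates. As in the inductive proof of the Sauer--Shelah lemma, we play the two operations against each other. Put $\gamma=1/(100K^2)$.

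\begin{lemma}\label{lem:dichotomy}
If $e\in R$ and $\Psi(I,B+e)\le(1+\gamma)\Psi(I,B)$, then $\Psi(I+e,B)\ge\Psi(I,B)/2$.
\end{lemma}

\begin{proof}
Write $W=W(I,B)$, $\Psi=\Psi(I,B)$ and $a=a_e$. By definition,
\[
W(I,B+e)\supseteq W\cup(W-a),\qquad W(I+e,B)=\{r:r+ka\in W\text{ for all integers }|k|\le K\}.
\]
Let $\nu$ be the probability mass function of $Ax$ for uniform $x\in\{0,1\}^{R\setminus\{e\}}$. In $\ell_2(\ZZ^q)$, let $f=\ind_W\nu$ and $g=\ind_{W-a}\nu$, and let $T$ be the shift $(Tg)(r)=g(r-a)$. Then $(Tg)(r)=\ind_W(r)\nu(r-a)$, so
\begin{align*}
\Psi&=\tfrac14\|f+Tg\|_2^2=\tfrac12\big(\|f\|_2^2+\|g\|_2^2\big)-\tfrac14\|f-Tg\|_2^2,\\
\Psi(I,B+e)&\ge\sum_{r\in W\cup(W-a)}\nu(r)^2=\tfrac12\big(\|f\|_2^2+\|g\|_2^2\big)+\tfrac12\|f-g\|_2^2.
\end{align*}
The hypothesis now gives $\frac14\|f-Tg\|_2^2+\frac12\|f-g\|_2^2\le\gamma\Psi$. Consequently
\begin{align*}
\|f-Tf\|_2^2&\le\big(\|f-Tg\|_2+\|f-g\|_2\big)^2\le6\gamma\Psi,\\
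\|f\|_2&\ge\tfrac12\|f+Tg\|_2-\tfrac12\|f-Tg\|_2\ge(1-\sqrt\gamma)\sqrt\Psi\ge0.9\sqrt\Psi.
\end{align*}
If $r\in W\setminus W(I+e,B)$, then $f(r+ka)=0$ for some $|k|\le K$. Telescoping and Cauchy--Schwarz give
\[
f(r)^2\le K\sum_{j=-K}^{K-1}\big(f(r+(j+1)a)-f(r+ja)\big)^2.
\]
The sum of $f(r)^2$ over all such $r$ is therefore at most $2K^2\|f-Tf\|_2^2\le0.12\Psi$. Hence
\[
\Psi(I+e,B)=\sum_{r\in W(I+e,B)}f(r)^2\ge(0.81-0.12)\Psi\ge\Psi/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:absorber}
There is a partition $E=I\cup B\cup R$ with $|I|\le2t$, $|B|\le400K^2t$ and $\Psi(I,B)\ge2^{-4t}$, such that $h(I+e)<h(I)+1/2$ for every $e\in R$.
\end{lemma}

\begin{proof}
Start with $I=B=\emptyset$ and repeat the following. If some $e\in R$ has $\Psi(I,B+e)>(1+\gamma)\Psi(I,B)$, move it to $B$. Otherwise, if some $e\in R$ has $h(I+e)\ge h(I)+1/2$, move it to $I$. If neither move is available, stop.

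Since $0\le h\le t$, we have $|I|\le2t$. Lemma \ref{lem:dichotomy} applies to every move to $I$, so at the end
\[
2^{-4t}(1+\gamma)^{|B|}\le2^{-2t-|I|}(1+\gamma)^{|B|}\le\Psi(I,B)\le1.
\]
As $\log_2(1+\gamma)\ge\gamma$, this gives $|B|\le4t/\gamma=400K^2t$.
\end{proof}

\subsection{Step 3: Perturbing and Rounding}

Fix the partition from Lemma \ref{lem:absorber}. Take $L$ and the vectors $y^e$, $e\in R$, from Lemma \ref{lem:lattice}. Let $\Pi$ be the orthogonal projection of $\RR^I$ onto $(\spann L)^\perp$. Let $\Gamma$ be the $I\times R$ matrix with columns $\Pi y^e$; each has Euclidean norm at most $1$. Finally, let
\[
\cX=\{x\in\{0,1\}^R:Ax\in W(I,B)\}.
\]
The density of $\cX$ in $\{0,1\}^R$ is at least $\Psi(I,B)\ge2^{-4t}$. The next lemma replaces the exact constraints $Ax=b$ by approximate ones.

\begin{lemma}\label{lem:extend}
Let $x^0\in\cX$ and $x\in\{0,1\}^R$ satisfy $\|\Gamma(x-x^0)\|_\infty\le K/2$. Then some graph in $\cS$ agrees with $x$ on $R$.
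\end{lemma}

\begin{proof}
Let $y=\sum_{e\in R}(x_e-x^0_e)y^e\in\ZZ^I$. Then $Ay=A(x-x^0)$ and $\Pi y=\Gamma(x-x^0)$. Since $y-\Pi y\in\spann L$, there is $\ell\in L$ with $\|y-\Pi y-\ell\|_\infty\le K/2$. Thus $\|y-\ell\|_\infty\le K$ and $Ax=Ax^0+A(y-\ell)$. As $Ax^0\in W(I,B)$, there is $x'\in\{0,1\}^B$ with $Ax+Ax'=b$. The graph $x+x'$ lies in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unweighted}]
We first choose a base point. Classify the points $x\in\cX$ by the integer parts of the coordinates of $\Gamma x\in[-N,N]^I$. The largest class $\cX'$ has density at least $2^{-t'}$ in $\{0,1\}^R$, where
\[
t'=4t+2t\log_2(2N+1)=O(t\log N).
\]
Let $\bar x$ be the average of $\cX'$, and fix any $x^0\in\cX'$. Then $\|\Gamma(\bar x-x^0)\|_\infty\le1$. A bit with mean $p$ has entropy at most $1-2(p-1/2)^2$. Subadditivity of entropy, applied to a uniform element of $\cX'$, therefore gives $\sum_{e\in R}(\bar x_e-1/2)^2\le t'/2$. Put $\eta=1/\ln N$ and
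\[
Z=I\cup B\cup\{e\in R:|\bar x_e-1/2|>\eta\}.
\]
Then $|Z|\le2t+400K^2t+t'/\eta^2=O(t\log^3N)=o(N)$.

Next we perturb. Let $V$ be spanned by $\one$, the rows of $\Gamma$, and the vectors $\delta_e$ for $e\in Z$. Its dimension is $o(N)$. Lemma \ref{lem:perturb} gives a cut $u$ and a vector $z\in[-1,1]^E$ such that $z$ vanishes on $Z$, $\Gamma z=0$, and $\langle\one+z,v_u\rangle\ge(1-o(1))N$. The point $x^1=\bar x+(1/2-\eta)z$ lies in the polytope
\[
Q=\{x\in[0,1]^R:\Gamma x=\Gamma\bar x\}.
\]
Outside $Z$ we have $x^1_e\ge(1/2-\eta)(1+z_e)$. Hence
\[
\langle x^1,v_u\rangle\ge(1/2-\eta)\big(\langle\one+z,v_u\rangle-|Z|\big)\ge(1/2-o(1))N.
\]

Finally we round. Let $x^2$ be a vertex of $Q$ that maximizes $\langle x,v_u\rangle$. It has at most $|I|$ fractional coordinates. Apply Theorem \ref{thm:ban} to these coordinates only. This gives $x\in\{0,1\}^R$ with
\[
\|\Gamma(x-x^0)\|_\infty\le C\sqrt{\ln N}+1\le K/2,\qquad\langle x,v_u\rangle\ge\langle x^1,v_u\rangle-|I|.
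\]
By Lemma \ref{lem:extend}, $\cS$ contains a graph with $\OPT\ge(1/2-o(1))N$. This is the required contradiction.
\end{proof}

\appendix

\section{Lower Bound for Exact Randomized Algorithms}

Here we prove the lower bound in Theorem \ref{thm:intro-exact}.

\begin{theorem}\label{thm:exact}
Let $n\ge5$ and $p>0$. Suppose a randomized algorithm makes at most $q$ cut queries and, on every weighted graph, outputs the exact max-cut value with probability at least $p$. Then $q\ge\frac p2\lfloor\frac{n-1}2\rfloor^2-1$.
\end{theorem}

We encode the smallest coordinate of a point of a simplex as a max-cut value. The next lemma shows that after few linear queries, the coordinates that are still undetermined remain likely to be small.

\begin{lemma}\label{lem:simplex}
Let $P$ be the intersection of the simplex $\{x\in\RR^M_{\ge0}:\sum_kx_k=1\}$ with an affine subspace, and suppose $d=\dim P\ge1$. For uniform $x\in P$,
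\[
\liminf_{\eta\downarrow0}\frac1\eta\sum_k\Pr[x_k\le\eta]\ge d^2.
\]
\end{lemma}

\begin{proof}
For each facet of $P$, choose a coordinate $k$ that vanishes on that facet but not on all of $P$. Different facets receive different coordinates, and the sums below run over the chosen ones. Let $\Phi_k$ be the facet of $k$, and let $g_k$ be the length of the gradient of $x_k$ along $P$. Then
\[
\rho_k:=\lim_{\eta\downarrow0}\frac{\Pr[x_k\le\eta]}\eta=\frac{\vol_{d-1}\Phi_k}{g_k\vol_dP}.
\]
Let $y$ be the centroid of $P$. The pyramid over $\Phi_k$ with apex $y$ has height $y_k/g_k$, and these pyramids tile $P$. Adding their volumes gives $\sum_ky_k\rho_k=d$.

By the Brunn--Minkowski inequality, $s\mapsto\Pr[x_k\ge s]$ is log-concave. It equals $1$ at $s=0$ and has right derivative $-\rho_k$ there, so it is at most $e^{-\rho_ks}$. Integrating gives $y_k\rho_k\le1$. Since $\sum_ky_k\le1$, Cauchy--Schwarz yields
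\[
d=\sum_ky_k\rho_k\le\sum_k\sqrt{y_k\rho_k}\le\Big(\sum_k\rho_k\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $m=\lfloor(n-1)/2\rfloor$ and $M=m^2$. We may assume $q\le M-2$. Take a vertex $s$ and two disjoint sets $U_1,U_2$ of $m$ further vertices; any remaining vertex is isolated. Put a unit-weight clique on each $U_i$, and join $s$ to each vertex of $U_1\cup U_2$ with weight $m-2$. Given a point $x$ of the simplex in $\RR^{U_1\times U_2}$, add weight $x_{ab}/2$ to each edge of the triangle $\{s,a,b\}$, for every $(a,b)\in U_1\times U_2$.

Let $S$ be the side of a cut that contains $s$, and let $k_i=|S\cap U_i|$. The fixed edges on $U_i\cup\{s\}$ contribute $(m-2+k_i)(m-k_i)=(m-1)^2-(k_i-1)^2$. So the cut has value
\[
2(m-1)^2-(k_1-1)^2-(k_2-1)^2+1-\sum_{a\in S\cap U_1,\ b\in S\cap U_2}x_{ab}.
\]
Hence every query is an affine function of $x$, and $\OPT=2(m-1)^2+1-\min_{a,b}x_{ab}$. We regard the output as a guess $\hat x$ for the smallest coordinate of $x$.

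Draw $x$ uniformly from the simplex. Let $\mathcal E$ be the event that the guess is wrong, and let $C_\eta$ be the number of coordinates of $x$ that are at most $\eta$. Each coordinate is at most $\eta$ with probability at most $(M-1)\eta$. The error probability is at most $1-p$ for every $x$, so
\begin{equation}\label{eq:error}
\EE[C_\eta\ind_{\mathcal E}]\le(1-p)M^2\eta.
\end{equation}

Now condition on the algorithm's coins, queries and answers. This fixes $\hat x$. For fixed coins, the inputs that produce a given sequence of queries are a union of fibers of the corresponding affine map, and there are finitely many such sequences. So, almost surely, $x$ is conditionally uniform on a slice of the simplex of dimension at least $M-1-q$.

If $\hat x>0$ and $\eta<\hat x$, then $C_\eta>0$ implies $\mathcal E$. If $\hat x\le0$, then $\mathcal E$ holds almost surely. In both cases Lemma \ref{lem:simplex} shows that the conditional expectation of $C_\eta\ind_{\mathcal E}/\eta$ has limit inferior at least $(M-1-q)^2$. By Fatou's lemma and \eqref{eq:error}, $(M-1-q)^2\le(1-p)M^2$. Thus $q\ge(1-\sqrt{1-p})M-1\ge pM/2-1$.
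\end{proof}

\section{Lower Bound for Deterministic $(1/2)$-approximation}

At $c=1/2$ it is not enough to move the weight of $K_n$ onto one cut. We first increase the total weight without being detected.

\begin{theorem}\label{thm:half}
A deterministic algorithm that estimates the max-cut value within a factor $1/2$ on all weighted graphs makes $\Omega(\sqrt n)$ cut queries on $K_n$.
\end{theorem}

\begin{proof}
Let $u^1,\dots,u^q$ be the queries made on $K_n$, and let $V_0$ be the span of the vectors $v_{u^k}$. Given $r\in V_0$, form the symmetric $n\times n$ matrix $Y$ with $Y_{ii}=1$ and $Y_{ij}=1-r_{ij}$ for $i\ne j$. It is a linear combination of the all-ones matrix and the matrices $u^k(u^k)^T$, so $\rank Y\le q+1$.

We use a rank bound of Fan and Hoffman \cite{FH54}. Divide each row $Y_i$ by its $\ell_1$ norm. All eigenvalues of the resulting matrix have modulus at most $1$, so its trace $\sum_i1/\|Y_i\|_1$ is at most $q+1$. By Cauchy--Schwarz,
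\[
n+2\|\one-r\|_1=\sum_i\|Y_i\|_1\ge\frac{n^2}{q+1}.
\]
This holds for all $r\in V_0$. By \eqref{eq:duality}, there is a graph $w^0\in[0,2]^E$ with $w^0-\one\perp V_0$ and total weight
\[
\langle w^0,\one\rangle\ge\frac{n^2}2-n+\frac{n^2}{2(q+1)}.
\]

Write $\circ$ for the entrywise product. Apply Lemma \ref{lem:perturb} to the span of $\one$, $w^0$ and the vectors $w^0\circ v_{u^k}$. We obtain $u$ and $z$ with $\langle\one+z,v_u\rangle\ge(1-\beta/2)N$, where $\beta^3\le1200(q+2)/N$. The graph $w=w^0\circ(\one+z)$ is non-negative. It has the same total weight as $w^0$, and gives the same answers as $w^0$ and $K_n$. The weight that it leaves uncut by $u$ is at most $2\langle\one+z,\one-v_u\rangle\le\beta N$.

The algorithm's output is at most $n^2/4$, so correctness on $w$ requires $\OPT(w)\le n^2/2$. Therefore
\[
\frac{n^2}{2(q+1)}\le n+\beta N=O\big((q+1)^{1/3}n^{4/3}\big),
\]
which gives $q=\Omega(\sqrt n)$.
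\end{proof}

\section{Lemmas from Section \ref{sec:unweighted}}

\subsection{Proof of Lemma \ref{lem:lattice}}\label{app:lattice}

The choice of $L$ below comes from the canonical filtration of a lattice \cite{Gra84}, which is also how \cite{RS17} bounds covering radii. We use the standard inequality
\begin{equation}\label{eq:submod}
\det(M\cap M')\det(M+M')\le\det M\det M'
\end{equation}
for two sublattices of a common lattice \cite{Gra84}.

\medskip\noindent\textit{The range of $h$.} Integer lattices have determinant at least $1$, so $h(I)\ge0$. The lattice $\Lambda_I$ has rank at least $|I|-q$. Its determinant equals that of the lattice of integer points in the row space of $A$ restricted to $I$. By Hadamard's inequality this is at most $N^{q/2}$. Hence $h(I)\le q\log_2(2\sqrt N)\le t$.

\medskip\noindent\textit{The choice of $L$.} Let $L\subseteq\Lambda_I$ minimize $\log_2\det L-2\rank L$. Thus for every sublattice $M\subseteq\Lambda_I$,
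\begin{equation}\label{eq:optimal}
\log_2\det M-\log_2\det L\ge2(\rank M-\rank L).
\end{equation}

\medskip\noindent\textit{Property 1.} Let $r=\rank L$; we may assume $r\ge1$. Let $L^*\subseteq\spann L$ be the dual lattice, and let $D\subseteq L^*$ be a sublattice of rank $k$. Then $M=L\cap D^\perp$ has rank $r-k$. The projection of $L$ onto $\spann D$ is a lattice of determinant $\det L/\det M$, which is at most $4^k$ by \eqref{eq:optimal}. Its dual contains $D$, so $\det D\ge4^{-k}$.

Theorem \ref{thm:RM} therefore applies to $4L^*$. With $s=40(\ln N+2)$, it gives $\sum_{y\in L^*}e^{-\pi s^2\|y\|_2^2}\le3/2$. For $p\in\spann L$, Poisson summation now yields
\[
\rho(p):=\sum_{\ell\in L}e^{-\pi\|\ell-p\|_2^2/s^2}=\frac{s^r}{\det L}\sum_{y\in L^*}e^{-\pi s^2\|y\|_2^2}\cos(2\pi\langle y,p\rangle)\in\Big[\frac12,\frac32\Big]\cdot\frac{s^r}{\det L}.
\]
Fix $p\in\spann L$, and draw $\ell\in L$ with probability proportional to $e^{-\pi\|\ell-p\|_2^2/s^2}$. For $a\in\spann L$, completing the square gives
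\[
\EE\,e^{2\pi\langle\ell-p,a\rangle/s}=e^{\pi\|a\|_2^2}\,\frac{\rho(p+sa)}{\rho(p)}\le3e^{\pi\|a\|_2^2}.
\]
Take $a$ to be the projection of $\pm\sqrt{\ln N}\,\delta_e$ onto $\spann L$. Markov's inequality gives $\Pr[|\ell_e-p_e|>s\sqrt{\ln N}]\le6N^{-\pi}$ for each $e\in I$. For $N\ge3$, a union bound shows that some $\ell\in L$ has $\|\ell-p\|_\infty\le s\sqrt{\ln N}\le K/2$.

\medskip\noindent\textit{Property 2.} For $M\subseteq\Lambda_I$ write $\phi(M)=\log_2\det M+|I|-\rank M$, so that $\phi(M)\ge h(I)$. Let $M'\subseteq\Lambda_{I+e}$ attain $h(I+e)$. If $M'\subseteq\Lambda_I$, then $h(I+e)=\phi(M')+1\ge h(I)+1$, contrary to the hypothesis. So
\[
M'=M+\ZZ(j\delta_e-y),\qquad\text{where }M=M'\cap\Lambda_I,
\]
for some integer $j\ge1$ and some $y\in\ZZ^I$. Let $\Delta$ be the Euclidean distance from $y$ to $\spann M$. Then $\det M'=\det M\cdot\sqrt{j^2+\Delta^2}$, and hence
\[
\phi(M)+\tfrac12\log_2(j^2+\Delta^2)=h(I+e)<h(I)+\tfrac12.
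\]
It follows that $j=1$, that $\Delta<1$, and that $\phi(M)<h(I)+1/2$. In particular $Ay=a_e$.

It remains to show that $\spann M\subseteq\spann L$. Let
\[
k=\rank(M+L)-\rank L=\rank M-\rank(M\cap L).
\]
Applying \eqref{eq:optimal}, then \eqref{eq:submod}, and then $\phi(M)<\phi(M\cap L)+1/2$, we get
\[
2k\le\log_2\frac{\det(M+L)}{\det L}\le\log_2\frac{\det M}{\det(M\cap L)}<k+\frac12.
\]
Thus $k=0$, and we may take $y^e=y$. \qed

\end{document}
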